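\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand\Pa{\mathcal{P}}
\newcommand\La{\mathcal{L}}
\newcommand\Co{\mathcal{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Py{\mathbb{P}}
\newcommand\M{\mathsf{M}}
\newcommand\N{\mathsf{N}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Averaging of diffusion processes on a polytope]{Averaging of diffusion processes on a polytope: sharp conditions for convergence to a jump process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffusion in a convex polytope $K\subset\R^n$, driven by a drift, a slow noise, and a dominant noise of intensity $\gamma$ which vanishes exactly at the vertices. When $K$ is a simplex, Faure proved that it converges as $\gamma\to\infty$ to a Markov chain on the vertices, and left open the case of other polytopes. We settle this case. Convergence holds on every polytope if the dominant noise has simple zeros and a square-Dini continuous derivative. On a polygon, Lipschitz coefficients suffice, provided that the slow noise is bounded by a multiple of the dominant one. Without an additional hypothesis, convergence fails on every polytope which is not a simplex, even for smooth coefficients. In dimension at least three, the square-Dini condition is optimal on each such polytope.
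\end{abstract}

\tableofcontents

\section{Introduction}

Consider Markov processes $X^\gamma$ with generators
$$\La_\gamma=\La^{(0)}+\gamma\La^{(1)},$$
and let $\Pa$ be the long time limit of the semigroup of $\La^{(1)}$. A formal expansion in powers of $1/\gamma$ predicts the averaging principle
\begin{equation}\label{meta}
e^{t\La_\gamma}\underset{\gamma\to\infty}{\longrightarrow}\Pa\, e^{t\Pa\La^{(0)}\Pa}\,\Pa .
\end{equation}

We are concerned with the case where $\La^{(1)}$ generates a martingale diffusion in a compact convex set $K$, with a noise vanishing on a finite set $K_0$. This martingale converges to a point of $K_0$, so $K$ is the convex hull of $K_0$ and is a polytope. If $H_z(x)$ is the probability of converging to $z$ from $x$, then $\Pa f=\sum_z f(z)H_z$. If $K_0$ is the set of vertices and $b$ is the drift of $\La^{(0)}$, then \eqref{meta} suggests that the limit is a Markov chain jumping from $v$ to $z$ at rate $b(v)\cdot\nabla H_z(v)$. The difficulty is that this gradient is taken at a corner of the domain, where the operator $\La^{(1)}$ vanishes. It need not exist.

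Limits of this kind arise in continuous quantum measurement. Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BBCCNP} proved convergence to a jump process for quantum trajectories, and proposed the Meyer--Zheng topology \cite{MZ} for this purpose. Faure \cite{F} treated arbitrary Lipschitz coefficients when $K$ is a simplex and $K_0$ is its set of vertices. In that case the functions $H_z$ are affine. He gave a counterexample in which $K_0$ contains a point that is not a vertex, and left open the case where $K_0$ is the set of vertices of a general polytope \cite[Remark 11]{F}. Faure and Rousset \cite{FR} later proved an abstract averaging theorem. It \emph{assumes} that $\La^{(0)}\Pa f$ is well defined and continuous at the points of $K_0$, and they check this for the simplex. We know of no earlier result covering general polytopes under conditions on the coefficients alone. For the different problem of non-degenerate perturbations of a diffusion with invariant points, see \cite{FK}.

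The aim of this work is to determine when the theorem of \cite{F} extends to a polytope $K$. The answer, stated in Corollary~\ref{class}, is that averaging holds:
\begin{itemize}
\item for all Lipschitz coefficients if and only if $K$ is a simplex;
\item for all Lipschitz coefficients without slow noise if and only if $K$ is a simplex or a polygon;
\item for all dominant noises of class $C^{1,\omega}$ with simple zeros if and only if $K$ is a simplex, or $K$ is a polygon, or $\int_0^1\omega(r)^2\,dr/r<\infty$.
\end{itemize}
The jump rates are one-sided directional derivatives of the $H_z$, and their existence is part of the result. As in \cite{F}, the dominant process has no drift. We do not study the speed of convergence.

Several tools come from elsewhere. We compute the limit through resolvents, as in \cite{LMS}, using the half-relaxed limits of Barles and Perthame \cite{BP}. In the plane we adapt the topological method by which Rad\'o \cite{Rado} and von Neumann \cite{vN} bounded the slope of a saddle surface. The square-Dini condition also appears in the work of Maz'ya and McOwen \cite{MM} on pointwise differentiability for uniformly elliptic equations.

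Section~\ref{sec:main} contains the definitions and the statements. The convergence theorems are proved in Section~\ref{sec:proofs}, and the counterexamples are built in Section~\ref{sec:CE}. The Appendix proves a uniform ergodic theorem for the dominant process.

\section*{Notations}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\sigma^\dagger$ for the transpose of $\sigma$. The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $\gamma$, on the starting point, or on the radius $r$ used below. Homogeneous means positively homogeneous of degree one.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $\R_+$ vanishing only at $0$. It is \emph{square-Dini} if $\int_0^1\omega(r)^2\,dr/r<\infty$. We write $\sigma\in C^{1,\omega}$ if $|D\sigma(x)-D\sigma(y)|\le C\omega(|x-y|)$. Averaging $2\omega(rt)$ against a smooth probability density supported in $t\in[\frac12,1]$ gives a modulus between $\omega$ and $2\omega$. We may and do assume, therefore, that $\omega$ is smooth on $(0,\infty)$, with $|\omega^{(k)}(r)|\le C_k\,\omega(r)r^{-k}$.

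\section{Main result}\label{sec:main}

Throughout, $K=\{x\in\R^n:\varphi_i(x)\ge0,\ i\in I\}$ is a compact convex polytope with non-empty interior, with one affine function $\varphi_i$ for each facet. Its set of vertices is $K_0$.

\subsection{Definitions}

For $\gamma\ge1$, let $X^\gamma$ solve
\begin{equation}\label{sde}
dX^\gamma_t=\sqrt\gamma\,\sigma(X^\gamma_t)\,dW_t+b(X^\gamma_t)\,dt+\sigma_0(X^\gamma_t)\,dB_t ,
\end{equation}
where $W$ and $B$ are independent Brownian motions. We call $(\sigma,\sigma_0,b)$ \emph{admissible} if:
\begin{itemize}
\item the three coefficients are Lipschitz on $K$;
\item on each facet $\{\varphi_i=0\}\cap K$, the columns of $\sigma$ and $\sigma_0$ are parallel to the facet, and $b\cdot\nabla\varphi_i\ge0$;
\item $\sigma$ vanishes exactly on $K_0$.
\end{itemize}
The second condition is the usual one for $X^\gamma$ to stay in $K$ (see \cite[Remark 4]{F}). It implies that the columns of $\sigma$ and $\sigma_0$ are tangent to every face, and that $\sigma_0$ vanishes on $K_0$. Coefficients are always assumed admissible. The generator is $\La_\gamma=\La^{(0)}+\gamma\La^{(1)}$, with
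$$\La^{(0)}=b\cdot\nabla+\tfrac12\langle\sigma_0\sigma_0^\dagger\nabla,\nabla\rangle,\qquad \La^{(1)}=\tfrac12\langle\sigma\sigma^\dagger\nabla,\nabla\rangle .$$
The zero of $\sigma$ at a vertex $v$ is \emph{simple} if $|\sigma(x)|\ge c|x-v|$ near $v$.

\begin{remark}
We allow any number of columns in $\sigma$ and $\sigma_0$, whereas \cite{F} uses square matrices. This gives the same class of processes: one can replace $\sigma$ by $(\sigma\sigma^\dagger)^{1/2}$, which is again Lipschitz by \cite{AY}.
\end{remark}

The \emph{dominant process} is the solution of $dY_t=\sigma(Y_t)\,dW_t$. It is a bounded martingale, and we denote its limit by $Y_\infty$. For $z\in K_0$ and for $f$ defined at least on $K_0$, set
$$H_z(x)=\Py_x(Y_\infty=z),\qquad \Pa f=\sum_{z\in K_0}f(z)H_z .$$
In our setting, the continuity hypothesis of \cite[Theorem 1]{F} is automatic.

\begin{theorem}[Uniform ergodic theorem]\label{erg}
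Almost surely $Y_\infty\in K_0$. The functions $H_z$ are continuous, and $H_z(x)\le C|x-v|$ for every vertex $v\ne z$, with $C$ depending only on $K$. For every continuous $f$, $e^{t\La^{(1)}}f\to\Pa f$ uniformly on $K$ as $t\to\infty$.
\end{theorem}

The proof is given in the Appendix. By the Markov property, $\Pa f(Y_t)$ is a martingale.

\subsection{Statements}

\begin{theorem}\label{main}
Assume one of the following.
\begin{itemize}
\item[(H1)] Every $H_z$ is differentiable at every vertex.
\item[(H2)] Near each vertex $v$ one can write $\sigma=\rho\,\widetilde\sigma$. Here $\rho$ is a scalar function, positive away from $v$, and $\widetilde\sigma$ is $C^1$, has a simple zero at $v$, and satisfies $|D\widetilde\sigma(x)-D\widetilde\sigma(v)|\le\omega(|x-v|)$ for a square-Dini modulus $\omega$.
\item[(H3)] $n=2$ and $|\sigma_0|\le C|\sigma|$ on $K$.
\end{itemize}
Then the limits
\begin{equation}\label{rates}
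\overline\La(v,z)=\lim_{s\downarrow0}\frac{H_z(v+s\,b(v))-H_z(v)}{s},\qquad v,z\in K_0,
\end{equation}
exist and form a Markov generator on $K_0$. For every continuous $f$ on $K$, with restriction $\overline f$ to $K_0$,
$$\E_x f(X^\gamma_t)\underset{\gamma\to\infty}{\longrightarrow}\sum_{z\in K_0}H_z(x)\,\big(e^{t\overline\La}\,\overline f\big)(z),$$
uniformly for $x\in K$ and for $t$ in compact subsets of $(0,\infty)$.
\end{theorem}

On a simplex the $H_z$ are the barycentric coordinates, so (H1) holds and we recover \cite[Theorem 2]{F}. Hypothesis (H2) holds on any polytope if $\sigma$ has simple zeros and is $C^{1,\alpha}$ for some $\alpha>0$. Hypothesis (H3) holds on any polygon if $\sigma_0=0$, or if $\sigma$ has simple zeros.

\begin{remark}
The rates are not linear in $b$ in general. Let $K=[0,1]^2$ and let $\sigma$ be tangent to the diagonal $\{x_1=x_2\}$. Both triangles are then invariant, so $H_{(1,1)}(x)=\min(x_1,x_2)$. The chain jumps from $(0,0)$ to $(1,1)$ at rate $\min(b_1(0),b_2(0))$. Section~\ref{sec:ref} provides such a $\sigma$ which is smooth and has simple zeros.
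\end{remark}

The Meyer--Zheng topology on measurable paths $\R_+\to K$ is given by the distance $d(w,w')=\int_0^\infty(1\wedge|w_t-w'_t|)\,e^{-t}dt$.

\begin{theorem}\label{path}
Assume (H1), (H2) or (H3), and let $X_0^\gamma$ have law $\mu$. Let $\overline X$ be the Markov chain on $K_0$ with generator $\overline\La$ and initial law $\overline\mu(z)=\int H_z\,d\mu$. Then $X^\gamma$ converges in law to $\overline X$, both for the Meyer--Zheng topology and for finite-dimensional distributions at positive times.
\end{theorem}

We say that \emph{averaging holds} if the conclusions of Theorems~\ref{main} and~\ref{path} are true. The next result shows that these theorems are sharp.

\begin{theorem}\label{counter}
Let $K$ be any polytope which is not a simplex. In each of the following classes there are admissible coefficients, a vertex $v$ and a smooth function $f$ such that $\E_v\int_0^\infty e^{-t}f(X^\gamma_t)\,dt$ has no limit as $\gamma\to\infty$.
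\begin{itemize}
\item[(i)] $n\ge3$, $\sigma_0=0$, $b\in C^\infty$, and $\sigma\in C^{1,\omega}$ has simple zeros, where $\omega$ is any given modulus which is not square-Dini.
\item[(ii)] $n\ge3$, $\sigma_0=0$, and $\sigma,b\in C^\infty$.
\item[(iii)] $n=2$ and $\sigma,\sigma_0,b\in C^\infty$.
\end{itemize}
In particular, neither the semigroups nor the laws of the paths converge, to any limit.
\end{theorem}

Together, the last three theorems give the classification.

\begin{corollary}\label{class}
Let $K$ be a polytope and $\omega$ a modulus. Averaging holds:
\begin{enumerate}
\item for all admissible coefficients if and only if $K$ is a simplex;
\item for all admissible coefficients with $\sigma_0=0$ if and only if $K$ is a simplex or a polygon;
\item for all admissible coefficients such that $\sigma\in C^{1,\omega}$ has simple zeros if and only if $K$ is a simplex, or $K$ is a polygon, or $\omega$ is square-Dini.
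\end{enumerate}
\end{corollary}

\section{Proof of Theorem 2 and Theorem 3}\label{sec:proofs}

Here is the plan. We first reduce Theorem~\ref{main} to an estimate on the way $X^\gamma$ leaves a small neighbourhood of a vertex. To prove this estimate we need two facts. The first is that $H_z$ is asymptotic at the vertex to a homogeneous function $g_z$. The second is that $g_z$, although not linear, can be exchanged with the expectation at the exit time. Under (H2), both facts hold because the noise hardly changes the direction of the process within each of its eigenspaces. Under (H3), they come from plane topology.

\subsection{Reduction to a local estimate}

For a vertex $v$, let $\ell_v$ be the sum of those $\varphi_i$ that vanish at $v$. On $K$, it is comparable to $|x-v|$. Let $\delta(x)$ be the distance from $x$ to $K_0$.

\begin{lemma}\label{conc}
We have $\E_x|X^\gamma_t-x|\le C(\delta(x)+t\|b\|_\infty)$. Moreover, for each $t_0>0$, $\E_x\delta(X_t^\gamma)\to0$ as $\gamma\to\infty$, uniformly in $x\in K$ and $t\ge t_0$.
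\end{lemma}

\begin{proof}
Let $v$ be a vertex nearest to $x$. Since $\ell_v$ is affine, $\E_x\ell_v(X^\gamma_t)\le\ell_v(x)+Ct\|b\|_\infty$, which gives the first claim.

Let $\eps>0$ and $0<h\le t_0\wedge1$. It\^o's formula for $|x|^2$ gives $\gamma\,\E_x\int_{t-h}^t|\sigma(X^\gamma_s)|^2ds\le C$, and by compactness $\delta\le\eps+C_\eps|\sigma|^2$. The first claim and the Markov property give $\E_x\delta(X^\gamma_t)\le C(\E_x\delta(X^\gamma_s)+h)$ for $s\in[t-h,t]$. Averaging over $s$, we get $\E_x\delta(X^\gamma_t)\le C(\eps+h)+C_\eps/(\gamma h)$.
\end{proof}

Fix $\lambda>0$ and a vertex $v$, which we take as the origin. Write $\ell=\ell_v$, and let $\Co$ be the cone generated by $K$. The sets $K$ and $\Co$ coincide near $0$. For small $r>0$ and $\ell(x)\le r/2$, let $\tau$ be the first time at which $\ell(X^\gamma_t)=r$. Set $A=\E_x\int_0^\tau e^{-\lambda t}dt$ and
$$\M[F]=\frac1A\,\E_x\big[e^{-\lambda\tau}F(X^\gamma_\tau)\big],\qquad \N[F]=\frac1A\,\E_x\int_0^\tau e^{-\lambda t}F(X^\gamma_t)\,dt .$$
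Thus $\M$ is a positive measure on $\{\ell=r\}$, and $\N$ is a probability measure on $\{\ell\le r\}$. Dynkin's formula reads
\begin{equation}\label{dynkin}
\M[F]=\frac{F(x)}A+\N[\La_\gamma F-\lambda F].
\end{equation}
We write $o(1)$ for any quantity $e(r,\gamma,x)$ such that
$$\lim_{r\to0}\ \limsup_{\gamma\to\infty,\ x\to0}|e(r,\gamma,x)|=0 .$$

Since $\E_xe^{-\lambda\tau}=1-\lambda A$, formula \eqref{dynkin} for $F=\ell$ gives $r(1-\lambda A)\le r/2+CA$. Hence $A\ge cr$. Applying \eqref{dynkin} also to a linear form $p$ and to $|y|^2$, we obtain
\begin{equation}\label{basic}
A\ge cr,\quad \M[\ell]\le C,\quad \M[p]=p(b(0))+o(1),\quad \N[\gamma|\sigma|^2]\le Cr .
\end{equation}

\begin{proposition}\label{crit}
Let $Q$ be a Markov generator on $K_0$. Assume that for every $\lambda>0$, every vertex $v$ and every vertex $z\neq v$, the measure $\M$ associated with $v$ satisfies $\M[H_z]=Q(v,z)+o(1)$. Then the convergence stated in Theorem~\ref{main} holds with $Q$ in place of $\overline\La$.
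\end{proposition}

\begin{proof}
Let $u^\gamma(x)=\E_x\int_0^\infty e^{-\lambda t}f(X^\gamma_t)\,dt$. For $v\in K_0$, let $u^*(v)$ be the upper limit of $u^\gamma(x)$ as $\gamma\to\infty$ and $x\to v$. We first show that
\begin{equation}\label{layer}
\limsup_{\gamma\to\infty}\ \sup_K\,(u^\gamma-\Pa u^*)\le0 .
\end{equation}
Given $\eps>0$, there is a continuous $F$, equal to $u^*+\eps$ on $K_0$, such that $u^\gamma\le F$ on $K$ for large $\gamma$. For fixed $s$, the Markov property then gives
$$u^\gamma(x)\le\E_xF(X^\gamma_{s/\gamma})+2\|f\|_\infty s/\gamma .$$
The process $X^\gamma_{\cdot/\gamma}$ solves an equation with coefficients $\sigma$, $\sigma_0/\sqrt\gamma$ and $b/\gamma$. By Gr\"onwall's lemma, the right-hand side therefore tends to $e^{s\La^{(1)}}F(x)$, uniformly in $x$. Letting $s\to\infty$ with Theorem~\ref{erg}, and then $\eps\to0$, we get \eqref{layer}.

Now fix a vertex $v$. By the strong Markov property at $\tau$,
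$$\frac{u^\gamma(x)-u^*(v)}A\le\N[f]-\lambda u^*(v)+\M\big[\Pa u^*-u^*(v)\big]+\frac{\sup_K(u^\gamma-\Pa u^*)^+}A .$$
Moreover $\Pa u^*-u^*(v)=\sum_{z\ne v}(u^*(z)-u^*(v))H_z$. Let $(\gamma,x)\to(\infty,v)$ along a sequence realizing $u^*(v)$, recall that $A\ge cr$, and then let $r\to0$. This yields $(\lambda-Q)u^*\le\overline f$ on $K_0$. The matrix $(\lambda-Q)^{-1}$ is non-negative, so $u^*\le(\lambda-Q)^{-1}\overline f$. Using \eqref{layer} for $f$ and for $-f$, we conclude that $u^\gamma\to\Pa(\lambda-Q)^{-1}\overline f$ uniformly on $K$.

Finally, let $\gamma_k\to\infty$ and $x_k\to x$. By Lemma~\ref{conc},
\begin{equation}\label{equi}
\E|X^\gamma_{t+h}-X^\gamma_t|\le C\big(\E\delta(X^\gamma_t)+h\big),
\end{equation}
so the functions $t\mapsto\E_{x_k}f(X^{\gamma_k}_t)$ are asymptotically equicontinuous on $(0,\infty)$. Every subsequence thus has a further subsequence converging locally uniformly to a bounded continuous function. Its Laplace transform identifies this function as $t\mapsto\Pa e^{tQ}\overline f(x)$.
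\end{proof}

To prove Theorem~\ref{main} it is now enough to find, for each vertex $v=0$ and each vertex $z\ne 0$, a continuous homogeneous function $g_z$ on $\Co$ such that
\begin{gather}
H_z(y)=g_z(y)+o(|y|)\quad\text{as }y\to0,\label{G1}\\
\M[g_z]=g_z(b(0))+o(1).\label{G2}
\end{gather}
Indeed, \eqref{G1} gives the existence of the limits \eqref{rates}, with $\overline\La(0,z)=g_z(b(0))\ge0$, and the rows sum to zero since $\sum_zH_z=1$. As $\M[\ell]\le C$, \eqref{G1} and \eqref{G2} give the hypothesis of Proposition~\ref{crit}.

Under (H1), $g_z$ is linear and \eqref{G2} is contained in \eqref{basic}. This proves Theorem~\ref{main} in that case.

\subsection{Proof of Theorem 2 under (H2)}

We work in $\Co\cap\{\ell\le r_0\}$, with $r_0$ small. The function $\rho=|\sigma|/|\widetilde\sigma|$ is bounded, and it is continuous and positive away from $0$. Let $\widetilde Y$ solve $d\widetilde Y=\widetilde\sigma(\widetilde Y)\,dW$, and let $\widetilde\La$ be its generator, so that $\La^{(1)}=\rho^2\widetilde\La$. Up to its exit time, $\widetilde Y$ is a time change of $Y$, so $H_z(\widetilde Y)$ is a martingale. If $\widetilde Y$ never exits, it converges to $0$.

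Let $\Lambda=D\widetilde\sigma(0)$. If $e$ spans an edge of $\Co$, tangency gives $\Lambda e=e\,a^\dagger$ for some vector $a$. We have $a\neq0$ because the zero is simple. Let $a_1,\dots,a_m$ be the distinct vectors obtained in this way, and let $E_j=\{y:\Lambda y=y\,a_j^\dagger\}$. The $E_j$ are joint eigenspaces of the columns of $\Lambda$, and their union contains all the edges. Hence
$$\R^n=E_1\oplus\dots\oplus E_m,\qquad \Co=\Co_1+\dots+\Co_m,\qquad \Co_j=\Co\cap E_j .$$
A superscript $j$ denotes the projection on $E_j$, applied column by column to matrices. For $y\in\Co$, put $\ell_j=\ell(y^j)$, which is comparable to $|y^j|$. When $\ell_j>0$, put $\theta_j=y^j/\ell_j$.

The set $\Co\cap\{\ell_j=0\}$ is a face of $\Co$. So is $\Co_j$, as an intersection of such sets. By tangency, $\widetilde\sigma^j$ and $\sigma_0^j$ vanish at $y-y^j$. Therefore
\begin{equation}\label{struct}
\widetilde\sigma^j(y)=y^ja_j^\dagger+O\big(\omega(\ell)\,\ell_j\big),\qquad \sigma_0^j(y)=O(\ell_j).
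\end{equation}

Let $\Omega(s)=\int_0^s\omega(t)^2\,dt/t$, which tends to $0$ with $s$. Given points $\beta_j\in\Co_j$ with $\ell(\beta_j)=1$, define the continuous function
$$G_\beta(y)=\sum_j\ell_j\,|\theta_j-\beta_j|^2 ,$$
where terms with $\ell_j=0$ are omitted. We say that $\beta$ is \emph{adapted} to $\xi\in\Co$ if $\xi^j=\ell_j(\xi)\beta_j$ for all $j$. Every $\xi$ has an adapted $\beta$, and then $G_\beta(\xi)=0$. The first lemma says that the directions $\theta_j$ hardly move.

\begin{lemma}\label{angle}
Let $r$ be small.
\begin{itemize}
\item[(a)] Start $\widetilde Y$ at $x$, with $\ell(x)\le r$, and let $\zeta$ be its hitting time of $\{\ell=r\}$, with $\widetilde Y_\zeta=0$ if $\zeta=\infty$. If $\beta$ is adapted to $x$, then $\E\, G_\beta(\widetilde Y_\zeta)\le C\,\Omega(r)\,\ell(x)$.
\item[(b)] If $\beta$ is adapted to $b(0)$, then $\M[G_\beta]=o(1)$.
\end{itemize}
\end{lemma}

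\begin{proof}
The Hessian of $\ell_j|\theta_j-\beta_j|^2$ is the quadratic form $u\mapsto2\ell_j^{-1}|u^j-\ell(u^j)\theta_j|^2$, whose kernel contains $y^j$. By \eqref{struct}, $\widetilde\La G_\beta\le C\ell\,\omega(\ell)^2$.

Let $U(y)=\sum_j\int_0^{\ell_j}\Omega(s)\,ds$, so that $0\le U\le\ell\,\Omega(\ell)$. Since $a_j\ne0$ and $\max_j\ell_j\ge\ell/m$, \eqref{struct} gives
$$\widetilde\La U\ge c\sum_j\ell_j\,\omega(\ell_j)^2\ge c\,\ell\,\omega(\ell)^2 .$$
Hence $\Psi=G_\beta-C_1U$ satisfies $\widetilde\La\Psi\le0$, for a constant $C_1$ independent of $\beta$. Here again, terms with $\ell_j=0$ are omitted.

The function $\Psi$ need not be $C^2$ where some $\ell_j$ vanishes, so we apply It\^o's formula to $\Psi_\eta=\Psi(\cdot+\eta\sum_j\beta_j)$, with $\eta>0$. The Hessian of its $j$-th term is $O(1/(\ell_j+\eta))$. By \eqref{struct}, $\widetilde\La\Psi_\eta$ is bounded uniformly in $\eta$, and it converges pointwise to $\widetilde\La\Psi$ as $\eta\to0$. Thus $\E\Psi(\widetilde Y_\zeta)\le\Psi(x)\le G_\beta(x)=0$. As $\E U(\widetilde Y_\zeta)\le\Omega(r)\ell(x)$, this proves (a).

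If $\beta$ is adapted to $b(0)$, then
$$b(0)\cdot\nabla G_\beta=-\sum_j\ell_j(b(0))\,|\theta_j-\beta_j|^2\le0 .$$
Also, $\nabla G_\beta$ is bounded and $|\nabla U|\le C\max_j\Omega(\ell_j)$. With the bound on $\sigma_0^j$ in \eqref{struct}, this gives $\La^{(0)}\Psi_\eta\le C(r+\Omega(r+\eta))$ on $\{\ell\le r\}$. Apply \eqref{dynkin} to $\Psi_\eta$ and let $\eta\to0$. We get
$$\M[G_\beta]\le C_1\M[U]+C\ell(x)/A+C(r+\Omega(r)),$$
and the right-hand side is $o(1)$ by \eqref{basic}.
\end{proof}

Fix a vertex $z\ne0$ and write $H=H_z$. The next lemma says that the rescalings of $H$ are equicontinuous on each $\Co_j$.

\begin{lemma}\label{couple}
For each $\eps>0$ there is $C_\eps$ such that, for $x,x'\in\Co_j$ with $\ell(x)+\ell(x')\le r_0$,
$$|H(x)-H(x')|\le\eps\,(\ell(x)+\ell(x'))+C_\eps|x-x'| .$$
\end{lemma}

\begin{proof}
Let $x\ne x'$, and let $\widetilde Y,\widetilde Y'$ start from $x,x'$ and be driven by the same Brownian motion. They stay in the face $\Co_j$. Put $Z=\widetilde Y-\widetilde Y'$ and $S=\ell(\widetilde Y)+\ell(\widetilde Y')$, and stop at the time $\zeta$ at which $S=r_0$. We have $dZ=(Za_j^\dagger+O(\omega(S)|Z|))\,dW$. In particular $Z$ does not vanish. The term $Za_j^\dagger$ is radial, so it does not contribute to the drift of $|Z|$. Thus
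$$d|Z|=|Z|\,(\alpha\cdot dW+k\,dt),\qquad dS=S\,\alpha'\cdot dW,$$
where $\alpha$ and $\alpha'$ are both $a_j+O(\omega(S))$, and $0\le k\le C\omega(S)^2$.

Let $\psi(s)=2-L\,\Omega(e^s)$. Then $\psi'(s)=-L\omega(e^s)^2$ and $\psi''\le0$. The drift of $|Z|\psi(\log S)$ is
$$|Z|\Big(k\psi+\big(\alpha\cdot\alpha'-\tfrac12|\alpha'|^2\big)\psi'+\tfrac12|\alpha'|^2\psi''\Big)\le|Z|\,\omega(S)^2\big(2C-\tfrac14L|a_j|^2\big)$$
if $r_0$ is small. Choose $L$ so that this is non-positive, and then decrease $r_0$ so that $\psi(\log r_0)\ge1$. We obtain
$$\E\big[|Z_\zeta|;\zeta<\infty\big]\le2|x-x'|,\qquad \Py(\zeta<\infty)\le S_0/r_0 ,$$
the second bound because $S$ is a martingale. On $\{\zeta=\infty\}$ both processes tend to $0$. By uniform continuity, $|H(y)-H(y')|\le\eps r_0+C_\eps|y-y'|$ for all $y,y'$. The claim follows by optional stopping for $H(\widetilde Y)-H(\widetilde Y')$.
\end{proof}

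\begin{proof}[Proof of \eqref{G1} and \eqref{G2} under (H2)]
Let $J=\sum_{i<j}(\ell_i\ell_j)^q$, which vanishes exactly on $\bigcup_j\Co_j$. By \eqref{struct}, where $\ell_i\ell_j>0$,
$$\frac{\widetilde\La(\ell_i\ell_j)^q}{(\ell_i\ell_j)^q}=\frac{q^2}2|a_i+a_j|^2-\frac q2\big(|a_i|^2+|a_j|^2\big)+O(\omega(\ell)).$$
At $q=\frac12$ the main term is $-\frac18|a_i-a_j|^2<0$. Moreover each $\ell_j(\widetilde Y)$ is either always zero or always positive. We can therefore fix $q>\frac12$ such that $J(\widetilde Y)$ is a supermartingale near $0$.

Fix $\eps>0$ and a small $r$. Let $p_\beta(y)=\sum_j\ell_j(y)H(r\beta_j)/r$, a linear form. If $y\in\Co_j$ and $\ell(y)=r$, Lemma~\ref{couple} gives
$$|H(y)-p_\beta(y)|=|H(r\theta_j)-H(r\beta_j)|\le3\eps r+C'_\eps G_\beta(y),$$
where $C'_\eps$ does not depend on $r$. By continuity and compactness in $(y,\beta)$, there is a constant $C_{\eps,r}$ such that
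$$|H-p_\beta|\le4\eps\ell+C'_\eps G_\beta+C_{\eps,r}J\quad\text{on }\Co\cap\{\ell=r\},\text{ for all }\beta .$$
This inequality also holds at $0$. Start $\widetilde Y$ at $x$, take $\beta$ adapted to $x$, and evaluate at the time $\zeta$ of Lemma~\ref{angle}(a). With $g^r(x)=\sum_j\ell_j(x)H(r\theta_j(x))/r=p_\beta(x)$, we get
$$|H(x)-g^r(x)|\le\big(4\eps+CC'_\eps\Omega(r)\big)\ell(x)+C_{\eps,r}J(x).$$
Since $J(x)=O(|x|^{2q})$, the quantity $\Delta(r)=\limsup_{x\to0}|H(x)-g^r(x)|/\ell(x)$ tends to $0$ with $r$.

The functions $g^r$ are continuous and homogeneous, so $|g^r-g^{r'}|\le(\Delta(r)+\Delta(r'))\,\ell$ on $\Co$. As $r\to0$ they converge, uniformly on $\{\ell=1\}$, to a function $g_z$. It satisfies \eqref{G1}, and
\begin{equation}\label{additive}
g_z(y)=\sum_j\ell_j\,g_z(\theta_j).
\end{equation}

Now let $\beta$ be adapted to $b(0)$, and let $p=\sum_j\ell_j\,g_z(\beta_j)$. This linear form satisfies $p(b(0))=g_z(b(0))$. By \eqref{additive} and uniform continuity, $|g_z-p|\le\eps\ell+C_\eps G_\beta$ for every $\eps>0$. Lemma~\ref{angle}(b) and \eqref{basic} give \eqref{G2}.
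\end{proof}

\begin{remark}
Suppose that the vectors $a$ attached to the edges at $v$ are pairwise distinct. Then there are exactly $n$ edges at $v$, and $g_z$ is linear by \eqref{additive}. Since $H_z$ is affine on each edge, the chain jumps from $v$ only to adjacent vertices $w$. Its rates are the coordinates of $b(v)$ in the basis formed by the vectors $w-v$, and do not depend otherwise on $\sigma$.
\end{remark}

\subsection{Proof of Theorem 2 under (H3)}

Let $K$ be a polygon. The next three lemmas concern only the dominant process, and hold for every admissible $\sigma$. Let $H=\Pa f$. It is affine on each edge, because edges are invariant and $Y$ is a martingale. It also has the following \emph{saddle property}.
\begin{itemize}
\item[(S)] If $T$ is affine, every point of $\{H>T\}$ is joined to a vertex by a path in $\{H>T\}$. The same is true of $\{H<T\}$.
\end{itemize}
Indeed, if the bounded martingale $(H-T)(Y_t)$ starts from a positive value, then with positive probability it never falls to half of that value. The path $(Y_t)_{0\le t\le\infty}$ is then as required.

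We call an affine function $T$ a \emph{subtangent} of $H$ at an interior point $x$ if $T(x)=H(x)$ and $H(y)\ge T(y)-o(|y-x|)$ as $y\to x$.

\begin{lemma}\label{wind}
If $T$ is a subtangent of $H$ and $\{H>T\}\neq\emptyset$, then there are affine functions $T'$ arbitrarily close to $T$ for which $\{H>T'\}$ is not connected.
\end{lemma}

\begin{proof}
Suppose not, and let $T$ be a subtangent at $x$. Fix $y_0$ with $H(y_0)>T(y_0)$. For a unit vector $e$, let $T_e(y)=T(y)-\eps\,e\cdot(y-x)$ and $U_e=\{H>T_e\}$. If $\eps$ is small, every $U_e$ is connected and contains $y_0$. It is relatively open in $K$, hence path connected, and it does not contain $x$. By subtangency there is $s>0$ such that $x+se\in U_e$ for all $e$.

No loop in $U_e$ winds around $x$. Indeed, $H>T_e+\eta$ on such a loop for some $\eta>0$, while $x\in\{H<T_e+\eta\}$. By (S), $x$ can be joined to a vertex, and from there to infinity, without meeting the loop.

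Consequently, the variation of $\arg(y-x)$ along a path in $U_e$ from $y_0$ to $x+se$ depends only on $e$. It is continuous in $e$, since for $e'$ close to $e$ the same path, extended by a short arc of circle, lies in $U_{e'}$. We have obtained a continuous determination of the argument on the unit circle, which is absurd.
\end{proof}

\begin{lemma}\label{lip}
The function $\Pa f$ is Lipschitz, with a constant at most $C\max_{K_0}|f|$, where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $|f|\le1$. A continuous function on an open convex set is $L$-Lipschitz if all its subtangents have slope at most $L$ \cite[Chapter 1, Theorem 7.3]{CLSW}. So let $T$ be a subtangent at $x$.

Suppose first that $H\le T$ on $K$. Then $T\ge-1$ on $K$. Since $\E_x(T-H)(Y_\infty)=0$, we have $T=f$ on the support of the law of $Y_\infty$. This set of vertices is not contained in an edge, because $x$ is interior. So its centroid is an interior point, taken from a finite list, at which $T\le1$. This bounds the slope of $T$.

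Otherwise, take $T'$ as in Lemma~\ref{wind}. By (S), two vertices $w_1,w_3$ lie in different components of $\{H>T'\}$. As $H$ is affine on edges, each of the two boundary arcs between them contains a vertex at which $f\le T'$. Call these vertices $w_2$ and $w_4$. The two diagonals cross, so $\alpha_1w_1+\alpha_3w_3=\alpha_2w_2+\alpha_4w_4$ with positive weights satisfying $\alpha_1+\alpha_3=\alpha_2+\alpha_4=1$. Hence
$$\sum_{i=1,3}\alpha_i\big(1-T'(w_i)\big)+\sum_{i=2,4}\alpha_i\big(1+T'(w_i)\big)=2 .$$
All four terms are non-negative. This bounds the four values $T'(w_i)$, hence the slope of $T'$, and hence that of $T$.
\end{proof}

We again place the vertex $v$ at the origin.

\begin{lemma}\label{conca}
Let $\phi$ be the minimum of finitely many linear forms, and let $H=\Pa\phi$. There is a concave, homogeneous, Lipschitz function $g$ on $\Co$ such that $g\le H$ on $K$ and $H(y)=g(y)+o(|y|)$.
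\end{lemma}

\begin{proof}
By Jensen's inequality, $H\le\phi$. Let $T'$ be affine with $T'(0)>0$, and let $w\in\{H<T'\}$ be a vertex. One of the linear forms $p\ge\phi$ satisfies $p(w)<T'(w)$. The convex set $K\cap\{p<T'\}$ contains $0$ and $w$, and lies in $\{H<T'\}$. By (S), $\{H<T'\}$ is connected. It also contains $0$.

By Lemma~\ref{wind} applied to $-H$, every tangent plane $T$ of $H$ therefore satisfies $T(0)\le0$. In other words, $x\cdot\nabla H(x)\ge H(x)$ almost everywhere. Since $H$ is Lipschitz, $t\mapsto H(t\xi)/t$ is non-decreasing along almost every ray, and so along every ray by continuity. Its limit $g(\xi)$ as $t\downarrow0$ is homogeneous and Lipschitz, and $g\le H$. The convergence is locally uniform in $\xi$, by Lemma~\ref{lip}.

It remains to prove concavity. Let $\xi_1,\xi_2\in\Co$ be independent, and let $p$ be the linear form with $p(\xi_i)=g(\xi_i)$. Let $D$ be the intersection of $K$ with the cone spanned by $\xi_1$ and $\xi_2$. On the two radial sides of $D$ we have $\phi\ge H\ge g=p$. By concavity, $\phi\ge p$ on $D$, so $H\ge p$ at the vertices of $K$ lying in $D$. Started in $D$, the process $Y$ either hits a radial side or converges to one of those vertices. Optional stopping gives $H\ge p$ on $D$. Thus $g(\xi_1+\xi_2)\ge g(\xi_1)+g(\xi_2)$.
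\end{proof}

For a vertex $z\ne0$, let $\phi_z$ be the function on $\Co$ which equals $1$ at $z$ and $0$ at the other vertices, and is linear on each cone spanned by an edge not containing $0$. Let $\phi_0=-\sum_{z\ne0}\phi_z$. This is minus the gauge of $K$. It is concave, with a strict kink along each diagonal issued from $0$. Hence $\phi_0\pm\eps_0\phi_z$ is concave and piecewise linear for some $\eps_0>0$, and Lemma~\ref{conca} applies to it. Now $\Pa\phi_z=H_z$ and $\Pa\phi_0=H_v-1$. By linearity \eqref{G1} holds, and with $g_v=-\sum_{z\ne0}g_z\le0$ we have
\begin{equation}\label{pm}
g_v\pm\eps_0\,g_z\ \text{ is concave},\qquad H_v\ge1+g_v\ \text{ on }K .
\end{equation}

Jensen's inequality will give one half of \eqref{G2}. The other half rests on the fact that, in every direction of $\Co$, the function $H_v$ decreases fastest at $v$. Since $H_v$ vanishes on the edges not containing $0$, its extension by zero to $\Co$ is Lipschitz.

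\begin{lemma}\label{super}
For all $y,\xi\in\Co$, we have $H_v(y+\xi)\ge H_v(y)+g_v(\xi)$.
\end{lemma}

\begin{proof}
Write $H=H_v$. Since $g_v\le0$, it suffices to prove that $\nabla T\cdot\xi\ge g_v(\xi)$ for every tangent plane $T$ of $H$ at an interior point of $K$. By the proof of Lemma~\ref{conca}, $T(0)\le1$. Suppose that $\nabla T\cdot\xi<g_v(\xi)$. Scale $\xi$ so that it lies on an edge not containing $0$; then $H(\xi)=0$. For every $T'$ close enough to $T$, \eqref{pm} gives
$$(H-T')(t\xi)>1-T'(0),\qquad 0<t\le1 .$$
In particular $\{H>T\}$ is not empty.

Every vertex $w\ne0$ in $\{H>T'\}$ belongs to the convex set $K\cap\{T'<0\}$, which is contained in $\{H>T'\}$. If $0\in\{H>T'\}$, then $T'(0)<1$. In that case the segment $[0,\xi]$ lies in $\{H>T'\}$ and ends in the same convex set. By (S), $\{H>T'\}$ is connected in all cases. This contradicts Lemma~\ref{wind}.
\end{proof}

\begin{proof}[Proof of \eqref{G2} under (H3)]
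Let $H=H_v$, $\eps=r^{1/4}$ and $h=\eps^2/\gamma$. Start $X=X^\gamma$ and the solution of $d\widehat Y=\sqrt\gamma\sigma(\widehat Y)\,dW$ at the same point $y\in K$. We have $\gamma h\le1$ and $|\sigma_0|\le C|\sigma|$. For $t\le h$, It\^o's isometry and Gr\"onwall's lemma give successively
\begin{gather*}
\|X_t-y\|_{L^2}\le C(\eps|\sigma(y)|+h),\qquad \|\sigma_0(X_t)\|_{L^2}\le C(|\sigma(y)|+h),\\
\|X_t-\widehat Y_t\|_{L^2}\le C\big(h+\sqrt h\,|\sigma(y)|\big).
\end{gather*}
The difference $X_h-\widehat Y_h-h\,b(0)$ equals
$$\sqrt\gamma\int_0^h\big(\sigma(X)-\sigma(\widehat Y)\big)dW+\int_0^h\big(b(X)-b(0)\big)dt+\int_0^h\sigma_0(X)\,dB .$$
Its $L^2$ norm is therefore at most $Ch(|y|+\eps)+C\sqrt h\,|\sigma(y)|$. We now use that $H$ is Lipschitz, that $\E H(\widehat Y_h)=H(y)$, and Lemma~\ref{super}. They give
$$D(y):=\frac{\E_yH(X_h)-H(y)}h\ge g_v(b(0))-C\Big(|y|+\eps+\frac{\sqrt\gamma\,|\sigma(y)|}\eps\Big).$$
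By \eqref{basic} and the Cauchy--Schwarz inequality, $\N[\sqrt\gamma|\sigma|]\le C\sqrt r$. So $\N[D]\ge g_v(b(0))-Cr^{1/4}$.

Let $F=h^{-1}\int_0^he^{s\La_\gamma}(H-1)\,ds$. By the Markov property, $F(X_t)-\int_0^tD(X_s)\,ds$ is a martingale. Thus \eqref{dynkin} holds for $F$, with $D$ in place of $\La_\gamma F$. The bound on $X_t-\widehat Y_t$ gives $\|F-(H-1)\|_\infty\le C\sqrt h$, which tends to $0$ as $\gamma\to\infty$. Since $A\ge cr$, we obtain
\begin{equation}\label{lower}
\M[g_v]=\M[H-1]+o(1)\ge g_v(b(0))-o(1).
\end{equation}

On the other hand, let $g$ be concave, homogeneous and continuous on $\Co$. Jensen's inequality and \eqref{basic} give $\M[g]\le g(b(0))+o(1)$. Apply this to the two functions in \eqref{pm} and subtract \eqref{lower}. We get $\pm\eps_0\big(\M[g_z]-g_z(b(0))\big)\le o(1)$, which is \eqref{G2}.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem 3}

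Let $0<t_1<\dots<t_k$, and let $f_1,\dots,f_k$ be continuous. By the Markov property,
$$\E_x\prod_{i}f_i(X^\gamma_{t_i})=e^{t_1\La_\gamma}\Big(f_1\,e^{(t_2-t_1)\La_\gamma}\big(f_2\cdots\big)\Big)(x).$$
The semigroups are contractions, and the convergence in Theorem~\ref{main} is uniform in $x$. We may therefore pass to the limit one factor at a time, starting from the innermost one. This proves the convergence of the finite-dimensional distributions.

For a path $w$ and an integer $m$, let $(\pi_mw)_t=w_{(\lceil mt\rceil/m)\wedge m}$ for $t>0$. By \eqref{equi} and Lemma~\ref{conc},
$$\limsup_{\gamma\to\infty}\E\,d(X^\gamma,\pi_mX^\gamma)\le C/m+e^{-m}.$$
For fixed $m$, $\pi_mX^\gamma$ converges in law to $\pi_m\overline X$ by the first part. By right continuity, $\pi_m\overline X\to\overline X$ almost surely as $m\to\infty$. Hence $\E F(X^\gamma)\to\E F(\overline X)$ for every bounded function $F$ which is Lipschitz for $d$. \qed

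\section{Discussion on the hypotheses: proof of Theorem 4}\label{sec:CE}

The idea is that the jump rates out of a vertex can be changed by modifying the coefficients in an arbitrarily small neighbourhood of that vertex. Such a modification is felt only when $\gamma$ is very large. A gliding hump argument then makes the rates oscillate.

\subsection{A reference noise and an inductive scheme}\label{sec:ref}

Since $K$ is not a simplex, some vertex $v$ lies in the affine hull of the others. We take it as the origin. Let $\chi$ be smooth and non-increasing on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose $r_0$ such that $\Co\cap\{\ell\le2r_0\}$ is contained in $K$ and meets only facets containing $0$. Put $\chi_0=\chi(\ell/r_0)$.

For $w\in K_0$, let $\psi_w$ be the product of those $\varphi_i$ that do not vanish at $w$. Then $\psi_w(y)>0$ exactly when $w$ belongs to the smallest face containing $y$. The field $\psi_w(y)(y-w)$ is tangent to every facet. Let $\sigma^*$ be the smooth matrix with columns
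\begin{gather*}
\big(\chi_0+(1-\chi_0)\psi_v\big)\,y,\\
(1-\chi_0)\,\psi_w\prod_{w'\in K_0\setminus\{0,w\}}\operatorname{dist}(y,\R w')^2\ (y-w),\qquad w\in K_0\setminus\{0\}.
\end{gather*}
These columns are tangent to the facets. Each vertex is a simple zero, thanks to its own column, since no three vertices are collinear. Let $y\notin K_0$. If $\chi_0(y)>0$, or if $y$ lies on a segment $[0,w]$, the first column does not vanish at $y$. Otherwise, any vertex of the smallest face containing $y$ provides a non-zero column. So $\sigma^*$ vanishes exactly on $K_0$.

Two more properties will be used. On $\{\ell\le r_0\}$ the noise is \emph{radial}, meaning that its only non-zero column is $y$. And each segment $[0,w]$, $w\in K_0\setminus\{0\}$, is invariant, so that $H_v(tw)=1-t$.

The drift will be $b=\chi_0\,\beta$, for some $\beta$ in the interior of $\Co$. Fix a smooth $f$ equal to $1$ at $0$ and to $0$ at the other vertices, and put
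$$u^\gamma=\E_0\int_0^\infty e^{-t}f(X^\gamma_t)\,dt .$$
Suppose that the semigroup converges to that of a chain which leaves $0$ at total rate $\kappa$ and for which the other vertices are absorbing. Then $u^\gamma\to1/(1+\kappa)$.

\begin{lemma}\label{hump}
Let $\mathcal F$ be a non-empty family of admissible triples with a common Lipschitz constant, and let $I_0,I_1\subset\R$ be disjoint compact sets. Assume that for all $r>0$ and $i\in\{0,1\}$, every member of $\mathcal F$ agrees outside $\{\ell<r\}$ with a member for which $\lim_\gamma u^\gamma$ exists and lies in $I_i$. Then some sequence of such modifications, with $r\to0$, converges to an admissible triple for which $u^\gamma$ has no limit.
\end{lemma}

\begin{proof}
Suppose that we have a triple $\mathcal T_k\in\mathcal F$ with $\lim u^\gamma\in I_{k\bmod2}$. Choose $\gamma_k\ge k$ such that $u^{\gamma_k}$ is within $1/k$ of this limit. Two triples with the given Lipschitz constant which agree outside $\{\ell<r\}$ differ uniformly by $O(r)$. By Gr\"onwall's lemma, there is $r_k<r_{k-1}/2$ such that no modification of this kind inside $\{\ell<r_k\}$ changes $u^{\gamma_k}$ by more than $1/k$. Choose $\mathcal T_{k+1}\in\mathcal F$ equal to $\mathcal T_k$ outside $\{\ell<r_k\}$, with limit in $I_{(k+1)\bmod2}$.

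The triples converge uniformly, and for every $k$ the limit agrees with $\mathcal T_k$ outside $\{\ell<r_k\}$. So the limit is admissible, and its value of $u^{\gamma_k}$ is within $2/k$ of $I_{k\bmod2}$.
\end{proof}

\subsection{Dimension at least three}

Take $\sigma_0=0$, and let $\Sigma=\Co\cap\{\ell=1\}$, which has dimension at least two. If a noise is radial on $\{\ell\le R\}$, then $Y$ moves along rays there. So on this set $1-H_v$ agrees with a continuous homogeneous function $\kappa$ on $\Co$. If the noise is also smooth with simple zeros, Theorem~\ref{main} applies, and $u^\gamma\to1/(1+\kappa(\beta))$.

For $\sigma^*$, this function $\kappa^*$ equals $1$ at every vertex other than $0$. Since $0$ is an affine combination of these vertices, $\kappa^*$ is not linear. Hence there are $\beta$ and $e_0$, with $\beta\pm e_0$ in the relative interior of $\Sigma$, such that $\kappa^*(\beta+e_0)+\kappa^*(\beta-e_0)\ne2\kappa^*(\beta)$. Choose a small vector $e_1\in\ker\ell$, independent of $e_0$. If it is small enough, the two numbers
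$$\kappa_i=\tfrac12\big(\kappa^*(\beta+e_i)+\kappa^*(\beta-e_i)\big),\qquad i=0,1,$$
are different. Put $\eps_1=|\kappa_0-\kappa_1|/3$, and call the four points $\beta\pm e_i$ the \emph{corners}. Let $s$ be a smooth function with compact support in the relative interior of $\Sigma$, vanishing at the corners, and positive on the two open segments $(\beta-e_i,\beta+e_i)$.

For $0<2r''<r'<r_0/2$ and $i\in\{0,1\}$, a \emph{window} is the vector field
$$V(y)=m(\ell)\,\ell\,s(y/\ell)\,e_i,\qquad m(\ell)=\omega(\ell)\big(\chi(\ell/r')-\chi(\ell/r'')\big).$$
It is supported in the interior of $K$, within $\{r''\le\ell\le2r'\}$, and $m=\omega$ on $[2r'',r']$. We append to $\sigma^*$ one more column, a sum of windows whose ranges $[r'',2r']$ are disjoint. Any such sum $V$, finite or not, satisfies
\begin{equation}\label{deriv}
|D^kV(y)|\le C_k\,\omega(|y|)\,|y|^{1-k}.
\end{equation}
It follows that $V\in C^{1,\omega}$, with a uniform constant. Indeed, for $|y|\ge|y'|$, use \eqref{deriv} with $k=1$ if $|y-y'|\ge|y|/2$. Otherwise use it with $k=2$, together with the fact that $\omega(r)/r$ is non-increasing.

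Let $\mathcal F$ consist of the triples with finitely many windows for which $|\kappa-\kappa^*|<\eps_1$ at the four corners. They are smooth, have simple zeros, and are radial near $0$. Take one of them, radial on $\{\ell\le R\}$, with functions $H_v$ and $\kappa$. Add a window of direction $e_i$ with $2r'<R$, and call $H'_v$ and $\kappa'$ the new functions.

The old and the new dominant processes coincide until they hit $\{\ell\le2r'\}$. On that set, $1-H_v$ and $1-H'_v$ are at most $Cr'$ by Theorem~\ref{erg}. Hence $\|H_v-H'_v\|_\infty\le Cr'$.

Start the new process at $\eta\xi$, with $\xi\in\Sigma$ and $\eta<r''$, and let $\zeta$ be its hitting time of $\{\ell=R\}$. Then $\Py(\zeta<\infty)=\eta/R$. With $\theta=Y/\ell(Y)$, optional stopping gives
\begin{equation}\label{newk}
\kappa'(\xi)=\E\big[\kappa(\theta_\zeta)\mid\zeta<\infty\big]+O(r'/R),
\end{equation}
uniformly in $r''$. Up to time $\zeta$, the process $\ell_t=\ell(Y_t)$ and the direction $\theta_t$ satisfy
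$$d\ell_t=\ell_t\,dW^0_t,\qquad d\theta_t=m(\ell_t)\,s(\theta_t)\,e_i\,dW^1_t,$$
with independent Brownian motions $W^0$ and $W^1$. If $\xi$ is a corner, $\theta$ is constant, so $\kappa'(\xi)=\kappa(\xi)+O(r'/R)$.

Now let $\xi=\beta$. Given $(\ell_t)$, the variable $\theta_\zeta$ has the law of the solution of $d\Theta=s(\Theta)e_i\,dW$, $\Theta_0=\beta$, at the time $\mathcal I=\int_0^\zeta m(\ell_t)^2dt$. The martingale $\Theta$ converges to $\beta+e_i$ or to $\beta-e_i$, each with probability $\frac12$.

Given $\zeta<\infty$, the process $\log\ell_t$ is a Brownian motion with drift $\frac12$, stopped at $\log R$. For each integer $k$ with $[-k-\frac12,-k+\frac12]\subset[\log2r'',\log r']$, let $\zeta_k$ be the time that it takes to leave this interval after first reaching $-k$. The $\zeta_k$ are the lengths of disjoint time intervals. They are independent, identically distributed and positive, and
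$$\mathcal I\ge c\sum_k\omega(e^{-k})^2\,\zeta_k .$$
Because $\omega$ is not square-Dini, $\sum_{k\ge1}\omega(e^{-k})^2=\infty$. So $\mathcal I\to\infty$ in probability as $r''\to0$ with $r'$ fixed.

Take first $r'$ and then $r''$ small. By \eqref{newk}, the new triple belongs to $\mathcal F$ and satisfies $|\kappa'(\beta)-\kappa_i|<\eps_1$. Lemma~\ref{hump} therefore applies. The limiting noise is $C^{1,\omega}$. It has simple zeros, since it contains the columns of $\sigma^*$. This proves (i).

For (ii), fix any modulus which is not square-Dini, and multiply every noise in $\mathcal F$ by $e^{-1/\ell}$. This is a time change of the dominant process, so the $H_z$ are unchanged. Hypothesis (H2) still holds, so the limit of $u^\gamma$ is unchanged too. Lemma~\ref{hump} applies to the new family, and the limiting noise is $C^\infty$ by \eqref{deriv}. \qed

\subsection{Dimension two}

In the plane, Theorem~\ref{main} shows that the slow noise has to play a role. We make the dominant noise very flat at $0$. The slow noise then pushes the process off an invariant diagonal, and the dominant noise carries it to the edges.

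Let $z$ be a vertex not adjacent to $0$. Choose linear coordinates in which $\Co=\R_+^2$, $\ell=y_1+y_2$ and $z=(\frac12,\frac12)$. Put $\theta=(y_1-y_2)/\ell\in[-1,1]$ and
$$V=\chi_0\,e^{-1/\ell}\,\ell\,(1-\theta^2)\,\big(\tfrac12,-\tfrac12\big)^\dagger .$$
We take
$$\sigma=\big(e^{-6/\ell}\sigma^*,\ \theta V\big),\qquad b=\chi_0\,z,\qquad \sigma_0=m(\ell)\,V,$$
where $m(\ell)=\sum_j(-1)^{j+1}\chi(\ell/r_j)$ and $0<2r_{j+1}<r_j$. Whether the sum is finite or not, $|m^{(k)}(\ell)|\le C_k\ell^{-k}$. So these coefficients are admissible and $C^\infty$, with uniform bounds. Let $\mathcal F$ be the family corresponding to finite sums. For its members, $m$ is equal to $0$ or to $1$ near the origin. One passes from one case to the other by adding a term with arbitrarily small support.

\emph{Suppose that $m=0$ near the origin.} Then $\sigma_0$ vanishes near all the vertices, so (H3) holds. The diagonal $[0,z]$ is invariant under $Y$. Theorem~\ref{main} gives $u^\gamma\to\frac12$.

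\emph{Suppose that $m=1$ near the origin.} We claim that at the vertex $0$,
\begin{equation}\label{edges}
\M[\min(y_1,y_2)]=o(1).
\end{equation}
Near $0$, for $F=k(\ell)\phi(\theta)$, we have
$$\La_\gamma F=\tfrac\gamma2e^{-12/\ell}\ell^2k''\phi+\tfrac12e^{-2/\ell}(1-\theta^2)^2(1+\gamma\theta^2)\,k\phi''+k'\phi-\frac k\ell\,\theta\phi' .$$
Let $a=13/(2\log\gamma)$, and choose
$$\phi(\theta)=\int_\theta^1\arctan(\sqrt\gamma\,t)\,dt,\qquad k(\ell)=\ell\,\big(1-\chi(\ell/a-1)\big)^4 .$$
Then
$$(1+\gamma\theta^2)\phi''=-\sqrt\gamma,\qquad |\phi'|\le2,\qquad c(1-\theta^2)\le\phi\le2(1-\theta^2).$$
The function $k$ vanishes for $\ell\le2a$ and equals $\ell$ for $\ell\ge3a$. It satisfies $|k'|+k/\ell\le C$ and $(k'')^2\le Ca^{-3}k$.

The sum of the first two terms of $\La_\gamma F$ is bounded above by a concave quadratic polynomial in $1-\theta^2$. Maximizing this polynomial, we find
$$\La_\gamma F\le Ca^{-3}\gamma^{3/2}e^{-22/\ell}\ell^4\,\mathbf 1_{\{2a\le\ell\le3a\}}+C\,\mathbf 1_{\{\ell\ge2a\}} .$$
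Now $e^{-12/\ell}\ell^2\le C|\sigma|^2$ near $0$, and $\gamma=e^{13/(2a)}$. Hence
\begin{align*}
\La_\gamma F&\le C\gamma|\sigma|^2\big(a^{-1}\sqrt\gamma\,e^{-10/(3a)}+a^{-2}\gamma^{-1}e^{6/a}\big)\\
&=C\gamma|\sigma|^2\big(a^{-1}e^{-1/(12a)}+a^{-2}e^{-1/(2a)}\big).
\end{align*}
The last bracket tends to $0$ as $\gamma\to\infty$. Since $0\le F\le2\ell$, \eqref{dynkin} and \eqref{basic} give $\M[F]=o(1)$. On $\{\ell=r\}$ we have $F\ge c\,\ell(1-\theta^2)\ge c\min(y_1,y_2)$ as soon as $3a\le r$. This proves \eqref{edges}.

Let $v_+$ and $v_-$ be the neighbours of $0$. For each vertex $w\ne0$, the function $H_w$ agrees with a linear form $p_w$ on the edges $[0,v_\pm]$. By Lemma~\ref{lip}, $|H_w-p_w|\le C\min(y_1,y_2)$ near $0$. So \eqref{edges} and \eqref{basic} give $\M[H_w]=p_w(z)+o(1)$. At the other vertices $b$ vanishes, so there $\M[\ell]=o(1)$ and the rates are zero by the bound in Theorem~\ref{erg}. Proposition~\ref{crit} applies.

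Write $z=\alpha_+v_++\alpha_-v_-$. The limiting chain jumps from $0$ to $v_\pm$ at rate $\alpha_\pm$, and to no other vertex. We have $\alpha_++\alpha_->1$, because the vertex $z$ is outside the triangle $0v_+v_-$. Thus $u^\gamma\to1/(1+\alpha_++\alpha_-)<\frac12$.

The two cases give different limits, so Lemma~\ref{hump} proves (iii). \qed

\section*{Appendix: Proof of the Ergodic Theorem (Theorem \ref{erg})}

Apply Lemma~\ref{conc} with $b=0$ and $\sigma_0=0$. Then $X^\gamma_t$ has the law of $Y_{\gamma t}$. The second part of the lemma gives $\sup_x\E_x\delta(Y_t)\to0$ as $t\to\infty$, so $Y_\infty\in K_0$ almost surely. The first part and the Markov property give
$$\sup_{x\in K}\E_x|Y_\infty-Y_t|\le C\sup_{x\in K}\E_x\delta(Y_t)\underset{t\to\infty}{\longrightarrow}0 .$$
Hence $e^{t\La^{(1)}}f\to\Pa f$ uniformly, for every continuous $f$. Each function $e^{t\La^{(1)}}f$ is continuous because $\sigma$ is Lipschitz. So $\Pa f$ is continuous, and in particular so is each $H_z$. Finally, $\ell_v(x)=\E_x\ell_v(Y_\infty)\ge\ell_v(z)H_z(x)$, and $\ell_v(z)>0$ for $z\ne v$. \qed

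\end{document}
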